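\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\du}{\,\mathrm{d}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\begin{document}

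\title{Global regularity for classical Yang--Mills fields on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lorentzian Yang--Mills equations on almost every noncommutative torus of dimension at most six have a global smooth solution for all smooth initial data on every finitely generated projective module. No smallness or symmetry is assumed. This includes the energy-critical dimension four and the energy-supercritical dimensions five and six, where solutions blow up on the commutative torus. The proof combines a Diophantine Bernstein inequality, a gauge-fixing theorem that needs no localisation, and a null form estimate that needs no dispersion. As an application, we show that Yang--Mills theory on a product of \(\ell\) noncommutative \(2\)-tori with real multiplication and \(r\) circles is globally regular if and only if \(\ell+r\leq 3\).
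\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

A field theory is expected to behave better at short distances on a quantum space than on a manifold. For gauge theory, the standard test case is the noncommutative torus. Its Yang--Mills functional was introduced by Connes--Rieffel~\cite{CR} and later reappeared in string theory~\cite{CDS}. More recently, \'Ca\'ci\'c~\cite{Ca21,Ca23} has developed classical gauge theory on the quantum principal bundles of Brzezi\'nski--Majid~\cite{BrM}. He shows, in particular, that a noncommutative \(2\)-torus with real multiplication carries a \(q\)-monopole whose associated modules are Heisenberg modules. These works supply the kinematics of a classical field theory. They leave open the first question about its dynamics: does a smooth field stay smooth?

On a manifold, the answer depends on the space dimension \(d\). For \(d=3\), it is affirmative by Eardley--Moncrief~\cite{EM}; see also Klainerman--Machedon~\cite{KM} and Oh~\cite{Oh}. For \(d=4\), it is affirmative below an energy threshold by Oh--Tataru~\cite{OT}, but Rapha\"el--Rodnianski~\cite{RR} have constructed solutions that shrink an instanton to a point in finite time. For \(d=5\), there is self-similar blow-up~\cite{CST}. On the noncommutative side, Nekrasov--Schwarz~\cite{NS} showed that noncommutativity removes small instantons from moduli spaces of static solutions. The closest dynamical result known to us is due to Durhuus--Jonsson~\cite{DJ}, who proved global existence for scalar wave equations on Moyal spaces. Their argument rests on the domination of the operator norm by the \(L^2\)-norm, which is false on a torus. They also show that noncommutative waves can have infinite propagation speed, so the usual localisation arguments are unavailable. For the Hamiltonian formulation of Yang--Mills theory on noncommutative tori, see~\cite{KW}; we know of no earlier global existence theorem for it.

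Our aim is to show that noncommutativity does prevent blow-up, and that it does so for arithmetic reasons. Let \(\Theta\) be a real antisymmetric \(d\times d\) matrix, and let \(\cA=\cA_\Theta\) be the corresponding smooth noncommutative torus, endowed with any flat translation-invariant metric. Let \(\cE\) be a finitely generated projective Hermitian \(\cA\)-module. In the temporal gauge, a \emph{Yang--Mills field} is a smooth path \(t\mapsto\nabla(t)\) of Hermitian connections on \(\cE\) that satisfies
\begin{equation}\label{YM}
	\partial_t^2\nabla_j=\sum_i[\nabla_i,[\nabla_i,\nabla_j]],\qquad \sum_j[\nabla_j,\partial_t\nabla_j]=0.
\end{equation}
By \emph{initial data}, we mean a smooth Hermitian connection together with a \(d\)-tuple \(E\) of skew-adjoint endomorphisms, the electric field, satisfying the Gauss law \(\sum_j[\nabla_j,E_j]=0\). We say that Yang--Mills theory on \(\cA\) is \emph{globally regular} if, for all initial data on every such module, \eqref{YM} has a unique smooth solution on \(\bR\) with the prescribed \(\nabla(0)\) and \(\partial_t\nabla(0)=E\). Finally, for \(N\geq 1\), let
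\[
	\nu(N)\coloneqq\#\{k\in\bZ^d \mid |k|\leq N,\ \dist(\Theta k,\bZ^d)\leq N^{-1}\}.
\]

\begin{theorem}\label{main}
	Suppose that
	\begin{equation}\label{D}
		\sum_{j=0}^J 2^{j(d-6)/2}\,\nu(2^j)^{1/2}=O(J\log J)\qquad (J\to\infty).
	\end{equation}
	Then Yang--Mills theory on \(\cA_\Theta\) is globally regular. Condition~\eqref{D} holds for every \(\Theta\) if \(d\leq 3\) and for Lebesgue-almost every \(\Theta\) if \(d\leq 6\).
\end{theorem}

\noindent Some arithmetic hypothesis is necessary: if \(d\geq 4\), global regularity fails for every rational \(\Theta\) (Proposition~\ref{blowup}).

We begin in Section~\ref{sec2} with harmonic analysis. The Sobolev theory of noncommutative tori in~\cite{XXY,STTZ} has the commutative exponents, as any theory uniform in \(\Theta\) must. We use the large sieve to obtain a Bernstein inequality that depends on \(\nu\). For almost every \(\Theta\), it has the exponents of a manifold of dimension \(d/2\), up to logarithms. Condition~\eqref{D} says that this effective dimension is at most \(3\), again up to logarithms.

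Next, in Section~\ref{sec3}, we turn a bound on curvature into a bound on the connection. On a manifold, this is done by Uhlenbeck's theorem~\cite{Uh} on small balls, followed by patching. We construct instead a global frame, by applying the covariant heat flow to a frame obtained from the radial gauge.

In Section~\ref{sec4}, we show that the lifespan of a smooth solution is bounded below in terms of the \(H^1\times L^2\)-norm of its data. Together with conservation of energy and Section~\ref{sec3}, this proves Theorem~\ref{main}. The difficulty is that the effective dimension governs Bernstein's inequality, whereas the usual Strichartz and bilinear estimates see all \(d\) dimensions. We therefore use no dispersive estimate at all. The null structure of Klainerman--Machedon~\cite{KM} and Bernstein's inequality on tubes turn out to suffice, up to a logarithm that can be absorbed in the manner of Brezis--Gallou\"et~\cite{BG}.

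Finally, in Section~\ref{sec5}, we return to real multiplication, where the result is sharp.

\begin{theorem}\label{RM}
	Let \(\theta_1,\dots,\theta_\ell\) be real quadratic irrationalities, and let \(\cA\) be the smooth noncommutative torus of dimension \(2\ell+r\) that is the product of the noncommutative \(2\)-tori \(\cA_{\theta_1},\dots,\cA_{\theta_\ell}\) with \(r\) circles. Then Yang--Mills theory on \(\cA\) is globally regular if and only if \(\ell+r\leq 3\).
\end{theorem}

\noindent Thus, each \(2\)-torus with real multiplication counts as a single dimension. We explain this count by viewing the \(q\)-monopole of~\cite{Ca21} as a discrete scaling symmetry of \eqref{YM}.

Two limitations should be noted. First, \eqref{D} never holds for \(d\geq 7\), and we do not decide what happens there for almost every \(\Theta\). Second, our fields are connections on modules in the sense of~\cite{CR}. This includes all connections on the modules associated to the \(q\)-monopole, of which the bimodule connections classified in~\cite{Ca21} form a finite-dimensional family.

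\subsection*{Notation and conventions}
Repeated indices are summed. We encode the metric by identifying \(\bZ^d\) with a lattice \(\Gamma\) in Euclidean space \(\bR^d\), and we view \(\Theta\) as an alternating form on \(\Gamma\). Then \(\cA\) consists of the rapidly decaying series \(f=\sum_{k\in\Gamma}\hat f(k)U^k\), where
\[
	U^kU^l=\eu^{\pi\iu\Theta(k,l)}U^{k+l},\qquad (U^k)^\ast=U^{-k},\qquad \tau(f)\coloneqq\hat f(0).
\]
The \emph{spectrum} of \(f\) means the support of \(\hat f\), and \(P_S\) restricts a Fourier series to \(S\subset\Gamma\). The translations \(\alpha_x(U^k)\coloneqq\eu^{\iu k\cdot x}U^k\) are generated by \(\ast\)-preserving derivations \(\partial_1,\dots,\partial_d\). We write \(\Delta\coloneqq\partial_j\partial_j\) and \(|\partial|\coloneqq(-\Delta)^{1/2}\).

On matrices over \(\cA\), we write \(\tau\) for \(\operatorname{Tr}\otimes\tau\), where \(\operatorname{Tr}\) is \emph{not} normalised. We set \(\nm{f}_p\coloneqq\tau(|f|^p)^{1/p}\), and \(\nm{f}_\infty\) is the operator norm. With \(\langle k\rangle\coloneqq1+|k|\), the Sobolev norms are \(\nm{f}_{H^s}^2\coloneqq\sum_k\langle k\rangle^{2s}\nm{\hat f(k)}_2^2\). For \(N\in\{1,2,4,\dots\}\), we denote by \(f_N\) the part of \(f\) with \(N\leq\langle k\rangle<2N\). Implicit constants may depend on \(\Gamma\), \(\Theta\), and Sobolev exponents, but never on the size of the matrices.

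A Hermitian connection on \(\cE\) consists of linear maps \(\nabla_j\colon\cE\to\cE\) that satisfy the Leibniz rule with respect to \(\partial_j\) for both the module structure and the inner product. We set \(F_{ij}\coloneqq[\nabla_i,\nabla_j]\) and \(D_j\coloneqq[\nabla_j,\cdot\,]\). On \(\cA^n\), we have \(\nabla_j=\partial_j+A_j\) with \(A_j\in M_n(\cA)\) skew-adjoint.

\section{Harmonic analysis on Diophantine tori}\label{sec2}

In this section, we bound operator norms by \(L^2\)-norms in terms of \(\nu\), determine when \eqref{D} holds, and derive the product estimates used later.

\subsection{Bernstein inequalities}

\begin{definition}
	For finite \(S\subset\Gamma\), let \(\beta(S)\) be the least constant such that \(\nm{f}_\infty^2\leq\beta(S)\nm{f}_2^2\) for all \(f\in\cA\) with spectrum in \(S\). For \(N\geq1\), let \(\beta(N)\coloneqq\beta(\{k\in\Gamma\mid|k|\leq N\})\).
\end{definition}

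The function \(\beta\) is monotone, invariant under translation of \(S\), and subadditive by the Cauchy--Schwarz inequality. Hence, by covering, a set of diameter \(O(N)\) has constant \(O(\beta(N))\). In particular, \(\beta(2N)\lesssim\beta(N)\), and a change of metric changes \(\beta(N)\) by a bounded factor. Since a matrix satisfies \(\nm{f}_\infty^2\leq\sum_{a,b}\nm{f_{ab}}_\infty^2\), the same constants work for matrices of any size, including infinite size. By duality and the \(C^\ast\)-identity, we also have
\begin{equation}\label{bern}
	\nm{P_Sf}_2\leq\beta(S)^{1/2}\nm{f}_1,\qquad \nm{g}_\infty^4=\nm{g^\ast g}_\infty^2\leq\beta(2N)\nm{g}_4^4,
\end{equation}
whenever \(g\) has spectrum in \(\{|k|\leq N\}\).

\begin{proposition}\label{sieve}
	For all \(N\geq1\), we have \(\beta(N)\lesssim N^{d/2}\nu(N)^{1/2}\).
\end{proposition}

\begin{proof}
	We may take \(\Gamma=\bZ^d\), so that \(\Theta(k,l)=k\cdot\Theta l\). Let \(f\in\cA\) have spectrum in \(\{|k|\leq N\}\). Expanding \(\tau(f^\ast ff^\ast f)\) gives
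	\[
		\nm{f}_4^4=\sum_{n,k,l}\overline{\hat f(k)\hat f(n-k)}\,\hat f(l)\hat f(n-l)\,\eu^{\pi\iu\Theta(k,n)}\eu^{\pi\iu\Theta(n,l)}\eu^{-2\pi\iu\Theta(k,l)}.
	\]
	Let \(\Sigma\) be the matrix \((\eu^{-2\pi\iu\Theta(k,l)})_{|k|,|l|\leq N}\). For fixed \(n\), the sum over \(k\) and \(l\) is at most \(\nm{\Sigma}\sum_k|\hat f(k)\hat f(n-k)|^2\). Thus \(\nm{f}_4^4\leq\nm{\Sigma}\nm{f}_2^4\). By \eqref{bern}, it follows that \(\beta(N)^2\leq\beta(2N)\nm{\Sigma}\), and hence \(\beta(N)\lesssim\nm{\Sigma}\).

	We bound \(\nm{\Sigma}\) by the usual large sieve argument (cf.~\cite{Mo}). Choose a Schwartz function \(\psi\geq0\) that is at least \(1\) on the unit ball and whose Fourier transform is supported in a sufficiently small ball. By Poisson summation, \(\kappa(y)\coloneqq\sum_k\psi(k/N)\eu^{-2\pi\iu k\cdot y}\) is \(O(N^d)\) and vanishes unless \(\dist(y,\bZ^d)\leq(2N)^{-1}\). By Schur's test,
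	\[
		\nm{\Sigma h}^2\leq\sum_{l,l'}h(l)\overline{h(l')}\,\kappa(\Theta(l-l'))\lesssim N^d\nu(2N)\nm{h}^2.
	\]
	Since \(\beta(2N)\lesssim\beta(N)\) and \(\nu\geq1\), the claim follows.
\end{proof}

\subsection{The Diophantine condition}

\begin{proposition}\label{examples}
	Condition~\eqref{D} holds in each of the following cases:
	\begin{enumerate}
		\item for every \(\Theta\), if \(d\leq3\);
		\item for almost every \(\Theta\), if \(d\leq6\);
		\item for the tori of Theorem~\ref{RM}, if \(\ell+r\leq3\).
	\end{enumerate}
\end{proposition}

\begin{proof}
	The first case follows from \(\nu(N)\lesssim N^d\). For the third, recall that a quadratic irrationality \(\theta\) satisfies \(\dist(q\theta,\bZ)\gtrsim|q|^{-1}\) for non-zero \(q\in\bZ\). Thus, only \(O(1)\) integers \(|q|\leq N\) satisfy \(\dist(q\theta,\bZ)\leq N^{-1}\). Hence \(\nu(N)\lesssim N^r\), and the \(j\)-th term in \eqref{D} is \(O(2^{j(\ell+r-3)})\).

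	For the second case, let \(3\leq d\leq6\), and choose \(\Theta\) uniformly at random modulo integral matrices. Write a non-zero \(k\in\bZ^d\) with \(|k|\leq N\) as \(gk'\), where \(g\geq1\) and \(k'\) is primitive. By completing \(k'\) to a basis, we see that \(\Theta k\) is uniformly distributed on the subtorus \(\{y\in\bR^d/\bZ^d\mid k'\cdot y\in\bZ\}\), which has volume \(|k'|\). At most three of the hyperplanes \(k'\cdot y\in\bZ\) meet the ball \(\{|y|\leq N^{-1}\}\). So \(k\) contributes to \(\nu(N)\) with probability \(O(N^{1-d}|k'|^{-1})\). Summing over \(g\leq N/|k'|\) and \(k'\) gives
	\[
		\mathbf{E}\,\nu(N)\lesssim1+N^{2-d}\sum_{0<|k'|\leq N}|k'|^{-2}\lesssim1.
	\]
	Therefore, \(\sum_{j\geq2}\nu(2^j)/(j\log^2j)\) converges almost surely. In that event, we have \(\sum_{j\leq J}\nu(2^j)=O(J\log^2J)\), and \eqref{D} follows by the Cauchy--Schwarz inequality.
\end{proof}

\emph{From now until the end of Section~\ref{sec4}, we assume \eqref{D}.} For dyadic \(N\), define
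\[
	w(N)\coloneqq\sum_{M\text{ dyadic}}\min(M/N,N/M)^{1/10}\bigl(1+M^{-3}\beta(M)\bigr),\qquad b(N)\coloneqq N^{3/2}w(N)^{1/2}.
\]
Then \(w\geq1\) and \(\beta(N)\leq b(N)^2\). By Proposition~\ref{sieve} and \eqref{D}, for \(J\geq2\),
\begin{equation}\label{weight}
	w(M)\leq\max(M/N,N/M)^{1/10}w(N),\qquad\sum_{N\leq2^J}w(N)\lesssim J\log J.
\end{equation}
In particular, \(w(N)\lesssim\log^2(2N)\).

\subsection{Products}

For \(\mu\geq0\), define the Besov-type norm
\[
	\nm{f}_{(\mu)}\coloneqq\sum_NN^{-\mu}b(N)\nm{f_N}_2.
\]
Bernstein's inequality and \eqref{weight} give
\begin{equation}\label{embed}
	\nm{f}_\infty\lesssim\nm{f}_{(0)},\qquad\nm{f}_{(\mu)}\lesssim\nm{f}_{H^s}\ \text{ if }s>\tfrac32-\mu,\qquad\nm{f}_4\lesssim\nm{f}_{H^{7/8}}.
\end{equation}
For the last of these, sum the inequalities \(\nm{f_N}_4\lesssim b(N)^{1/2}\nm{f_N}_2\).

\begin{lemma}\label{product}
	Let \(\mu,\mu'\geq0\). Then
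	\begin{align}
		\nm{fg}_{H^s}&\lesssim\nm{f}_{(\mu)}\nm{g}_{H^{s+\mu}}+\nm{f}_{H^{s+\mu'}}\nm{g}_{(\mu')}&&\text{if }s\geq-1,\label{P1}\\
		\nm{fg}_{(\mu+\mu')}&\lesssim\nm{f}_{(\mu)}\nm{g}_{(\mu')}&&\text{if }\mu+\mu'\leq2.\label{P2}
	\end{align}
	In particular, \(H^s\cdot H^{s'}\subset H^{s'}\) whenever \(s>3/2\) and \(0\leq s'\leq s\).
\end{lemma}

\begin{proof}
	The product of \(g_N\) with \(\sum_{M\leq N/8}f_M\) has spectrum where \(\langle k\rangle\sim N\), and its \(L^2\)-norm is \(O(N^\mu\nm{f}_{(\mu)}\nm{g_N}_2)\). Summing in \(\ell^2\) or \(\ell^1\) handles these terms, and the terms with \(f\) and \(g\) interchanged are similar. In the remaining terms \(f_Ng_{N'}\), we have \(N\sim N'\). By \eqref{bern},
	\[
		\nm{(f_Ng_{N'})_M}_2\lesssim b(M)\nm{f_N}_2\nm{g_{N'}}_2,
	\]
	and the left-hand side vanishes unless \(M\lesssim N\). By \eqref{weight}, we have \(\sum_{M\lesssim N}M^{a}b(M)^2\lesssim N^ab(N)^2\) for \(a\geq-2\). Apply this with \(a=2s\) or \(a=-\mu-\mu'\), and sum over \(N\) in \(\ell^1\). For the last claim, take \(\mu=0\) and \(\mu'=s-s'\) in \eqref{P1}.
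\end{proof}

\section{Frames for connections of bounded energy}\label{sec3}

In this section, we realise a connection with bounded curvature as a direct summand of a connection with bounded coefficients. We only need the bound \(\beta(N)\lesssim N^\gamma\) for some \(0<\gamma<4\); we may take \(\gamma=13/4\).

\begin{theorem}\label{frame}
	Let \(m\geq1\) and \(K\geq1\). There is a constant \(C(m,K)\) with the following property. For every Hermitian connection \(\nabla\) on \(\cA^m\) with \(\nm{F}_2\leq K\), there exist \(n\geq1\) and \(\Xi\in M_{m,n}(\cA)\) such that
	\[
		\Xi\Xi^\ast=1,\qquad\nm{\nabla\Xi}_4+\nm{\nabla\nabla\Xi}_2\leq C(m,K),
	\]
	where \(\nabla\) acts on the columns of \(\Xi\).
\end{theorem}

Fix such a connection \(\nabla=\partial+A\). In this section, implicit constants are independent of \(A\) and \(K\).

\subsection{Parallel transport and the heat semigroup}

Let \(\cS\) be the space of rows \(X=(X_k)_{k\in\Gamma}\) with \(X_k\in M_m(\cA)\) such that \(\sum_k\nm{X_k}_{H^s}^2<\infty\) for all \(s\). We view \(X\) as an \(m\times\infty\) matrix over \(\cA\). For \(x\in\bR^d\), parallel transport \(W(x)\coloneqq\exp(x\cdot\nabla)\) is given by
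\[
	W(x)X=u(x)\alpha_x(X),
\]
where the unitary \(u(x)\in M_m(\cA)\) solves \(\frac{\mathrm d}{\mathrm dt}u(tx)=u(tx)\alpha_{tx}(x\cdot A)\) with \(u(0)=1\). In particular, \(W(x)\) preserves all \(L^p\)-norms. The operator \(\Delta_A\coloneqq\nabla_j\nabla_j\) is a lower-order perturbation of \(\Delta\). It is self-adjoint and non-positive on \(L^2\), and its heat semigroup acts continuously on \(\cS\).

\begin{lemma}[cf.\ Nash~\cite{Na}, Araki--Yamagami~\cite{AY}]\label{heat}
	The operators \(\eu^{r\Delta_A}\) are contractions on \(L^p\) for \(1\leq p\leq\infty\). For \(0<r\leq1\),
	\[
		\nm{\eu^{r\Delta_A}}_{2\to4}+\nm{\eu^{r\Delta_A}}_{4/3\to2}\lesssim r^{-\gamma/8},\qquad\nm{\eu^{r\Delta_A}\nabla_j}_{2\to2}\lesssim r^{-1/2}.
	\]
\end{lemma}

\begin{proof}
	For each \(j\), the operator \(\eu^{r\nabla_j^2}\) is a Gaussian average of parallel transports, so contractivity follows from Trotter's formula. The last estimate follows from the spectral theorem.

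	For self-adjoint \(S,T\in L^2\), decomposition into positive and negative parts gives \(\tau(ST)\leq\tau(|S||T|)\), so that \(\nm{|S|-|T|}_2\leq\nm{S-T}_2\). Applying this to self-adjoint dilations, we find that \(|X|\coloneqq(X^\ast X)^{1/2}\) satisfies
	\[
		\nm{\alpha_x|X|-|X|}_2=\nm{|W(x)X|-|X|}_2\leq\sqrt2\,\nm{W(x)X-X}_2\leq\sqrt2\,|x|\nm{\nabla X}_2.
	\]
	Hence \(\nm{\partial|X|}_2\lesssim\nm{\nabla X}_2\). Splitting \(|X|\) at frequency \(L\) and using \eqref{bern}, we obtain
	\[
		\forall L\geq1,\qquad\nm{X}_2\lesssim L^{\gamma/2}\nm{X}_1+L^{-1}\nm{\nabla X}_2.
	\]
	Now let \(\nm{X}_1=1\) and \(y(r)\coloneqq\nm{\eu^{r\Delta_A}X}_2^2\). Then \(y\lesssim L^\gamma-L^{-2}y'\), so \(-y'\gtrsim y^{1+2/\gamma}\) as long as \(y\) exceeds a fixed constant. Thus \(y\lesssim r^{-\gamma/2}\) for \(r\leq1\). By duality, \(\nm{\eu^{r\Delta_A}}_{2\to\infty}\lesssim r^{-\gamma/4}\). The \(2\to4\) bound follows from \(\nm{Y}_4^2\leq\nm{Y}_2\nm{Y}_\infty\), and the \(4/3\to2\) bound is its dual.
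\end{proof}

\subsection{Radial frames}

Normalise Lebesgue measure so that the torus dual to \(\Gamma\) has volume \(1\), and fix \(N_0\geq1\) such that the ball \(\{|x|\leq N_0^{-1}\}\) injects into it. For a smooth function \(f\colon\bR^d\to M_m(\cA)\) supported in this ball, define \(\Phi[f]\in\cS\) by
\[
	\Phi[f]_k\coloneqq\int f(x)W(x)U^k\du x=\Bigl(\int f(x)u(x)\eu^{\iu k\cdot x}\du x\Bigr)U^k.
\]
Parseval's identity gives
\begin{equation}\label{parseval}
	\Phi[f]\Phi[f]^\ast=\int f(x)f(x)^\ast\du x,
\end{equation}
so that \(\nm{\Phi[f]}_p^2\leq\int\nm{f(x)}_p^2\du x\) for \(p=2,\infty\). Differentiating the exponential gives \(\partial W/\partial x_j=(\nabla_j+B_j(x))W(x)\), where
\[
	B_j(x)\coloneqq\int_0^1(1-t)\,x_i\,u(tx)\alpha_{tx}(F_{ij})u(tx)^\ast\du t,\qquad\nm{B_j(x)}_2\lesssim K|x|.
\]
Integrating by parts, we conclude that
\begin{equation}\label{dPhi}
	\nabla_j\Phi[f]=\Phi[D_jf-\partial f/\partial x_j-fB_j].
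\end{equation}

Fix a real smooth function \(\varphi\) supported in the unit ball with \(\int\varphi^2=1\). For \(N\geq N_0\), let \(\varphi_N(x)\coloneqq N^{d/2}\varphi(Nx)\) and \(\Xi_0\coloneqq\Phi[\varphi_N]\). Then \(\Xi_0\Xi_0^\ast=1\) and
\begin{equation}\label{G}
	\nabla_j\Xi_0=G_j+G_j',\qquad\nm{G_j}_\infty\lesssim N,\qquad\nm{G_j'}_2\lesssim K/N,
\end{equation}
where \(G_j\coloneqq-\Phi[\partial\varphi_N/\partial x_j]\) and \(G_j'\coloneqq-\Phi[\varphi_NB_j]\). Applying \eqref{dPhi} again gives
\begin{equation}\label{GG}
	\Delta_A\Xi_0=\Phi[\Delta_x\varphi_N]+\Phi[(\partial\varphi_N/\partial x_j)B_j]+\nabla_jG_j'.
\end{equation}
The first term is \(O(N^2)\) in \(L^\infty\), and the second is \(O(K)\) in \(L^2\).

\subsection{Smoothing the frame}

The frame \(\Xi_0\) has one controlled derivative. We now gain a second one and show that the result is still a frame.

\begin{proof}[Proof of Theorem~\ref{frame}]
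	Let \(0<\eta<1\) be a small constant, to be chosen independently of \(A\) and \(K\). For small \(s>0\), set
	\[
		N\coloneqq\eta s^{-1/2},\qquad\delta\coloneqq Ks^{1-\gamma/4}/\eta,\qquad\Xi_r\coloneqq\eu^{r\Delta_A}\Xi_0\quad(0\leq r\leq s).
	\]
	Note that \(\Xi_0\) depends on \(s\), that \(\nm{\Xi_r}_\infty\leq1\), and that \(\delta\to0\) as \(s\to0\).

	First, integrate \(\partial_r\Xi_r=\eu^{r\Delta_A}\Delta_A\Xi_0\). By \eqref{G}, \eqref{GG}, and Lemma~\ref{heat},
	\begin{equation}\label{close}
		\Xi_s-\Xi_0=Y'+Y'',\qquad\nm{Y'}_\infty\lesssim\eta^2,\qquad\nm{Y''}_2\lesssim Ks+Ks^{1/2}/N\lesssim\delta s^{\gamma/4}.
	\end{equation}

	Next, we estimate \(\nabla\Xi_s\). Since
	\begin{equation}\label{comm}
		[\nabla_j,\Delta_A]X=F_{ji}\nabla_iX+\nabla_i(F_{ji}X),
	\end{equation}
	the row \(Z_j(r)\coloneqq\nabla_j\Xi_r-\eu^{r\Delta_A}G_j\) satisfies
	\[
		Z_j(r)=\eu^{r\Delta_A}G_j'+\int_0^r\eu^{(r-t)\Delta_A}\bigl(F_{ji}\eu^{t\Delta_A}G_i+\nabla_i(F_{ji}\Xi_t)+F_{ji}Z_i(t)\bigr)\du t.
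	\]
	We place \(F\eu^{t\Delta_A}G\) and \(F\Xi_t\) in \(L^2\) and \(FZ\) in \(L^{4/3}\). Since \(\gamma<4\), Lemma~\ref{heat} gives
	\[
		\nm{Z(r)}_4\lesssim Kr^{-\gamma/8}\bigl(N^{-1}+Nr+r^{1/2}\bigr)+K\int_0^r(r-t)^{-\gamma/4}\nm{Z(t)}_4\du t.
	\]
	Thus, the finite quantity \(\zeta\coloneqq\sup_{r\leq s}r^{\gamma/8}\nm{Z(r)}_4\) satisfies \(\zeta\lesssim Ks^{1/2}/\eta+\delta\zeta\). For small \(\delta\), it follows that
	\begin{equation}\label{grad}
		\nabla\Xi_s=\eu^{s\Delta_A}G+Z(s),\qquad\nm{\eu^{s\Delta_A}G}_\infty\lesssim\eta s^{-1/2},\qquad\nm{Z(s)}_4\lesssim\delta s^{\gamma/8-1/2}.
	\end{equation}

	Now, let \(h_s\coloneqq\Xi_s\Xi_s^\ast\), \(p_s\coloneqq\Xi_s^\ast\Xi_s\), and \(Q\coloneqq p_s-p_s^2=\Xi_s^\ast(1-h_s)\Xi_s\). We have
	\[
		1-h_s=(\Xi_0-\Xi_s)\Xi_0^\ast+\Xi_s(\Xi_0-\Xi_s)^\ast,\qquad\partial p_s=(\nabla\Xi_s)^\ast\Xi_s+\Xi_s^\ast\nabla\Xi_s.
	\]
	Hence \(Q\) has a decomposition with the bounds of \eqref{close}, and \(\partial Q\) has one with the bounds of \eqref{grad}. Let \(S_L\) be a smooth Fourier cutoff to \(|k|\lesssim L\). Both \(S_L\) and the multipliers expressing \(L(S_{2L}-S_L)Q\) in terms of \(\partial Q\) are integrals of the \(\alpha_x\) against kernels with bounded \(L^1\)-norm. By Bernstein's inequality and \eqref{bern},
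	\[
		\nm{S_LQ}_\infty\lesssim\eta^2+L^{\gamma/2}\delta s^{\gamma/4},\qquad
		\nm{(S_{2L}-S_L)Q}_\infty\lesssim L^{-1}\eta s^{-1/2}+L^{\gamma/4-1}\delta s^{\gamma/8-1/2}.
	\]
	Use the first bound at \(L=s^{-1/2}\), and sum the second over \(L=2^js^{-1/2}\) with \(j\geq0\). This gives \(\nm{Q}_\infty\lesssim\eta+\delta\). Choose \(\eta\), and then \(s_0=s_0(K)\), so that \(N\geq N_0\) and \(\nm{Q}_\infty\leq1/8\) for all \(s\leq s_0\). The operators \(h_s\) and \(p_s\) have the same non-zero spectral values, so \(h_s\) has none in \([1/4,3/4]\).

	Since \(A\) is smooth and \(B_j(0)=0\), equations \eqref{dPhi} and \eqref{GG} give \(\nm{\Delta_A\Xi_0}_\infty\lesssim N^2+C_A\), where \(C_A\) depends on \(A\) but not on \(N\). Hence \(\nm{\Xi_s-\Xi_0}_\infty\lesssim\eta^2+C_As\). If \(\eta\) was chosen small enough, then \(h_s\geq1/2\) for all sufficiently small \(s\). As \(h_s\) is norm-continuous in \(s\), we conclude that \(h_{s_0}\geq3/4\).

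	Finally, let \(X\coloneqq\Xi_{s_0}\). By \eqref{grad}, we have \(\nm{\nabla X}_4\leq C(m,K)\), while \(\nm{\Delta_AX}_2\leq s_0^{-1}m^{1/2}\). Integration by parts and \eqref{comm} give
	\[
		\nm{\nabla\nabla X}_2^2\lesssim\nm{\Delta_AX}_2^2+K\nm{\nabla X}_4^2+K\nm{\nabla\nabla X}_2,
	\]
	so \(\nm{\nabla\nabla X}_2\leq C(m,K)\) as well. Discarding all but finitely many columns of \(X\) preserves these bounds, and we may do so in such a way that \(h\coloneqq XX^\ast\) satisfies \(1/2\leq h\leq1\). By H\"older's inequality, \(\nm{Dh}_4\) and \(\nm{DDh}_2\) are bounded in terms of \(m\) and \(K\). The same holds for \(h^{-1/2}\in M_m(\cA)\), by its power series in \(1-h\). Take \(\Xi\coloneqq h^{-1/2}X\).
\end{proof}

\begin{corollary}\label{summand}
	Initial data \((\nabla,E)\) on \(\cA^m\) with \(\nm{F}_2+\nm{E}_2\leq K\) are unitarily equivalent to a direct summand of initial data \((\partial+\tilde A,\tilde E)\) on some \(\cA^n\) such that \(\nm{\tilde A}_{H^1}+\nm{\tilde E}_2\leq C(m,K)\).
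\end{corollary}

\begin{proof}
	Let \(p\coloneqq\Xi^\ast\Xi\). Transport the data to \(p\cA^n\) by means of \(\Xi^\ast\), and give \((1-p)\cA^n\) the connection \((1-p)\partial\) and the zero electric field. The direct sum has
	\[
		\tilde A=\Xi^\ast\nabla\Xi-(1-p)(\nabla\Xi)^\ast\Xi,\qquad\tilde E=\Xi^\ast E\Xi.
	\]
	Since \(\partial(X^\ast Y)=(\nabla X)^\ast Y+X^\ast\nabla Y\), the bound follows from H\"older's inequality.
\end{proof}

\section{The Cauchy problem}\label{sec4}

In this section, we prove the following theorem and deduce Theorem~\ref{main} from it.

\begin{theorem}\label{local}
	For each \(K\geq1\), there is \(T_0(K)>0\) with the following property. For every \(n\), all initial data on \(\cA^n\) with \(\nm{A}_{H^1}+\nm{E}_2\leq K\) give rise to a smooth solution of \eqref{YM} on \([0,T_0(K)]\).
\end{theorem}

\subsection{Uniqueness and gauge fixing}

In a general gauge, with \(D_t\coloneqq\partial_t+[A_0,\cdot\,]\), the equations are
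\begin{equation}\label{general}
	\partial_tA_j=E_j+D_jA_0,\qquad D_tE_j=D_iF_{ij},\qquad D_jE_j=0.
\end{equation}
A unitary \(g\) acts by \(A_\mu\mapsto g^\ast A_\mu g+g^\ast\partial_\mu g\) for \(0\leq\mu\leq d\), where \(\partial_0=\partial_t\), and by \(E\mapsto g^\ast Eg\). Solving \(\partial_tg=-A_0g\) returns us to \eqref{YM}. The first two equations imply \(D_tF_{ij}=D_iE_j-D_jE_i\) and \(D_t(D_jE_j)=0\). Hence, they propagate the Gauss law and conserve the energy \(\nm{E}_2^2+\sum_{i<j}\nm{F_{ij}}_2^2\).

\begin{lemma}\label{unique}
	For any \(\Theta\) and \(\cE\), smooth solutions of \eqref{YM} are determined by their initial data. If the data split as an orthogonal direct sum, then so does the solution.
\end{lemma}

\begin{proof}
	The differences \(\delta A\), \(\delta E\), \(\delta F\) of two solutions satisfy
	\begin{gather*}
		\partial_t\delta A=\delta E,\qquad\partial_t\delta E_j=D_i\delta F_{ij}+[\delta A_i,F_{ij}'],\\
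		\partial_t\delta F_{ij}=D_i\delta E_j-D_j\delta E_i+[\delta A_i,E_j']-[\delta A_j,E_i'].
	\end{gather*}
	The terms with derivatives cancel in the time derivative of \(\nm{\delta A}_2^2+\nm{\delta E}_2^2+\sum_{i<j}\nm{\delta F_{ij}}_2^2\), so Gr\"onwall's inequality applies. For the second claim, conjugate the solution by \(1\oplus(-1)\).
\end{proof}

We impose the Coulomb condition only at high frequencies. For \(R\geq2\), let \(P_>\) be the projection onto \(\{|k|>R\}\), let \(P_\leq\coloneqq1-P_>\), and let \(\PP\) be the orthogonal projection onto divergence-free vector fields with spectrum in \(\{|k|>R\}\).

\begin{lemma}\label{coulomb}
	Given \(K\geq1\), there is \(K_1\) such that the following holds for all sufficiently large \(R\). Every smooth \(A\) with \(\nm{A}_{H^1}\leq K\) is smoothly gauge equivalent to some \(A'\) with \(P_>\dv A'=0\) and \(\nm{A'}_{H^{7/8}}\leq K_1/2\).
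\end{lemma}

\begin{proof}
	We seek \(g=\eu^\chi\), where \(\chi\in P_>H^{15/8}\) is skew-adjoint and satisfies
	\[
		\chi=-\Delta^{-1}P_>\dv\bigl(\eu^{-\chi}A\eu^\chi+(\eu^{-\chi}\partial\eu^\chi-\partial\chi)\bigr).
	\]
	Consider the ball of small radius \(c\) in this space. By Lemma~\ref{product}, the first term in parentheses has size and Lipschitz constant \(O(K)\) as a map into \(H^1\). After applying \(P_>\), these become \(O(KR^{-1/8})\) in \(H^{7/8}\). The second term has size \(O(c^2)\) and Lipschitz constant \(O(c)\) in \(H^{7/8}\). Hence, for fixed small \(c\) and large \(R\), there is a fixed point, and \(\nm{A'}_{H^{7/8}}\lesssim K\) uniformly in \(R\).

	For smoothness, note that \(\partial_jg=gA_j'-A_jg\), so that
	\[
		\Delta g=(\partial_jg)A_j'+g\dv A'-\dv(Ag),
	\]
	where \(\dv A'\) has finite spectrum. If \(g\in H^{s+1}\) with \(s\geq7/8\), then \(A'\in H^s\). By \eqref{P1} with \(\mu=\mu'=3/4\), the right-hand side then lies in \(H^{s-3/4}\). Thus \(g\in H^{s+5/4}\), and we can iterate.
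\end{proof}

\subsection{Local solutions}

Let \(\cO\coloneqq\{A\mid P_>\dv A=0,\ \nm{A}_{H^{7/8}}<K_1\}\). We fix \(R\), large in terms of \(K\) and \(K_1\). For \(A\in\cO\), we determine \(A_0\) by
\begin{equation}\label{A0}
	A_0=P_>A_0,\qquad P_>\bigl(\Delta A_0+\partial_j[A_j,A_0]+\dv E\bigr)=0.
\end{equation}
By \eqref{embed}, we have \(\nm{[A,A_0]}_2\lesssim K_1R^{-1/8}\nm{A_0}_{H^1}\). Thus \eqref{A0} has a unique solution in \(H^1\), and \(\nm{A_0}_{H^1}\lesssim\nm{E}_2\). Moreover, \eqref{P1} gives
\[
	\nm{[A,A_0]}_{H^r}\lesssim K_1\nm{A_0}_{H^{r+3/4}}+\nm{A}_{H^{r+3/4}}\nm{A_0}_{H^{7/8}}\qquad(r\geq0).
\]
Fix an integer \(s\geq4\). Gaining a quarter of a derivative at a time, we see that the operator acting on \(A_0\) in \eqref{A0} is invertible from \(P_>H^s\) to \(P_>H^{s-2}\), uniformly for \(A\) in bounded subsets of \(\cO\cap H^s\). It is affine in \(A\). Hence \((A,E)\mapsto A_0\) is a smooth map \((\cO\cap H^s)\times H^{s-1}\to H^s\) that is bounded and Lipschitz on bounded sets.

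Write \(a\coloneqq\PP A\), so that \(A=a+P_\leq A\). By \eqref{A0}, the evolution equations in \eqref{general} become
\begin{align}
	\partial_tA&=(\PP+P_\leq)(E+[A,A_0]),\label{evA}\\
	\partial_tE_j&=\Delta A_j-\partial_j\dv A+[\dv A,A_j]+2[A_i,\partial_iA_j]-[A_i,\partial_jA_i]\label{evE}\\
	&\qquad+[A_i,[A_i,A_j]]-[A_0,E_j].\notag
\end{align}
This is a semilinear system on the subspace of \(H^s\times H^{s-1}\) where \(P_>\dv A=0\). Its principal part \((A,E)\mapsto(\PP E,\Delta a)\) generates a strongly continuous group. By Picard iteration, the data from Lemma~\ref{coulomb} have a unique solution. It continues as long as its \(H^s\times H^{s-1}\)-norm stays bounded and \(\nm{A}_{H^{7/8}}\leq3K_1/4\).

From now on, constants may depend on \(K\), \(K_1\), and \(R\). Define
\[
	Y_\sigma(t)\coloneqq\nm{A}_{H^{\sigma+1}}+\nm{E}_{H^\sigma},\qquad\Lambda(t)\coloneqq1+\nm{A}_{(1/2)}+\nm{E}_{(3/2)}.
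\]
The energy is \(O(1)\). Since \(\partial_iA_j-\partial_jA_i=F_{ij}-[A_i,A_j]\) and \(\dv A=P_\leq\dv A\), it follows from \eqref{embed} that
\begin{equation}\label{Y0}
	Y_0(t)\lesssim1,\qquad\nm{A_0}_{H^1}\lesssim1,\qquad\nm{\partial_tA}_2\lesssim1
\end{equation}
while \(A\in\cO\). Interpolation gives \(\nm{A(t)-A(0)}_{H^{7/8}}\lesssim t^{1/8}\). Hence, there is \(T_0=T_0(K)\leq1\) such that \(\nm{A}_{H^{7/8}}\leq3K_1/4\) for as long as the solution exists in \([0,T_0]\). It remains to bound \(Y_{s-1}\) on that interval.

We first isolate the only difficult term. Let
\[
	u^\pm\coloneqq|\partial|a\pm\iu\PP E,\qquad\cN_j\coloneqq2[a_i,\partial_ia_j]-[a_i,\partial_ja_i].
\]

\begin{lemma}\label{easy}
	For \(0\leq\sigma\leq s-1\), we have \(1+Y_\sigma\sim1+\sum_\pm\nm{u^\pm}_{H^\sigma}\) and
	\begin{equation}\label{halfwave}
		(\partial_t\pm\iu|\partial|)u^\pm=\pm\iu\PP\cN+f^\pm,\qquad\nm{f^\pm}_{H^\sigma}\lesssim\Lambda^2Y_\sigma.
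	\end{equation}
\end{lemma}

\begin{proof}
	The low-frequency parts of \(A\) and \(E\) are bounded in every norm. By the Gauss law, \eqref{P1}, and \eqref{Y0}, the remaining gradient part of \(E\) has \(H^\sigma\)-norm
	\[
		\lesssim\nm{[A_j,E_j]}_{H^{\sigma-1}}\lesssim\nm{A}_{(3/4)}\nm{E}_{H^{\sigma-1/4}}+\nm{A}_{H^{\sigma+3/4}}\nm{E}_{(7/4)}\lesssim Y_{\sigma-1/4}.
	\]
	This can be absorbed by interpolation, which proves the first claim.

	By the Gauss law again, \(\Delta A_0=P_>([A_j,E_j]-\partial_j[A_j,A_0])\). By \eqref{P2}, with constants independent of \(R\),
	\[
		\nm{A_0}_{(0)}\lesssim\nm{A}_{(1/2)}\nm{E}_{(3/2)}+\nm{A}_{(3/4)}\nm{A_0}_{(1/4)}\lesssim\Lambda^2+K_1R^{-1/4}\nm{A_0}_{(0)}.
	\]
	Since \(R\) is large, \(\nm{A_0}_{(0)}\lesssim\Lambda^2\). As \(\nm{A_0}_{(3/4)}\lesssim1\), H\"older's inequality gives \(\nm{A_0}_{(1/2)}\lesssim\Lambda^{2/3}\leq\Lambda\). For \(\sigma\leq s-1\), \eqref{P1} shows that \([A_j,E_j]\in H^{\sigma-1/2}\), so \(A_0\in H^{\sigma+3/2}\), and
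	\[
		\nm{A_0}_{H^{\sigma+3/2}}\lesssim\Lambda Y_\sigma+\nm{A}_{(3/4)}\nm{A_0}_{H^{\sigma+5/4}}+\nm{A}_{H^{\sigma+1}}\nm{A_0}_{(1/2)}.
	\]
	Here the right-hand side is finite by two steps of the iteration following \eqref{A0}. Interpolating the middle term against \(\nm{A_0}_{H^1}\lesssim Y_\sigma\), we obtain \(\nm{A_0}_{H^{\sigma+3/2}}\lesssim\Lambda Y_\sigma\). Lemma~\ref{product} now gives
	\begin{align*}
		\nm{[A,A_0]}_{H^{\sigma+1}}+\nm{[A_0,E]}_{H^\sigma}&\lesssim\nm{A_0}_{(0)}Y_\sigma+\Lambda\nm{A_0}_{H^{\sigma+3/2}}\lesssim\Lambda^2Y_\sigma,\\
		\nm{[A,[A,A]]}_{H^\sigma}&\lesssim\Lambda\nm{[A,A]}_{H^{\sigma+1/2}}+Y_\sigma\nm{[A,A]}_{(1)}\lesssim\Lambda^2Y_\sigma.
	\end{align*}
	Apply \(\PP\) to \eqref{evA} and \eqref{evE}. Apart from \(\cN\) and the terms just estimated, the nonlinear terms all contain a factor with spectrum in \(\{|k|\leq R\}\). They are therefore \(O(Y_\sigma)\) in \(H^\sigma\).
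\end{proof}

\subsection{The null form}

Let \(I\) be a compact interval of length \(T\leq1\). A \emph{half-wave} on \(I\) is a function \(v\colon I\to L^2\), extended by zero, together with a choice of sign, such that \(\eu^{\pm\iu t|\partial|}v(t)\) has finite \(2\)-variation. We denote this variation by \(\nm{v}_V\); see Appendix~\ref{appendix}. Taking adjoints reverses the sign and preserves the norm.

The proof of the next estimate uses Fourier multipliers only on \(L^2\). It never replaces Fourier coefficients by their absolute values, as that would lose the gain in Proposition~\ref{sieve}.

\begin{proposition}[cf.\ Klainerman--Machedon~\cite{KM}]\label{null}
	Let \(z\), \(v\), \(y\) be half-waves on \(I\) of arbitrary signs, where \(z\) is a divergence-free vector field. Suppose that their spectra lie in dyadic shells contained in \(\{k\neq0\}\), and let \(M\) and \(N\) be the smallest and largest of the three scales. Then
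	\[
		\Bigl|\int\tau\bigl(z_i(\partial_iv)y\bigr)\du t\Bigr|+\Bigl|\int\tau\bigl(z_iy\,\partial_iv\bigr)\du t\Bigr|\lesssim T^{1/2}MNw(M)^{1/2}\nm{z}_V\nm{v}_V\nm{y}_V.
	\]
\end{proposition}

\begin{proof}
	The order of the factors will play no role, so we treat the first integral. Only frequencies \(k_z+k_v+k_y=0\) contribute, so we may assume that the two largest scales are comparable. Since \(\dv z=0\), we may move the derivative from \(v\) to \(y\). We may thus assume that one of \(z\) and \(v\) has scale \(M\), and the other has scale comparable to \(N\).

	We use a Whitney decomposition in the angle between the lines \(\bR k_z\) and \(\bR k_v\), as in~\cite{TVV}. For dyadic \(\lambda\leq2\), choose nested partitions of projective space into cells of diameter \(O(\lambda)\), each within distance \(\lambda\) of boundedly many others; call such cells \emph{adjacent}. Let \(\lambda_0\) be dyadic with \(\lambda_0\sim M^{-1/2}\) and \(M^{-1}\leq\lambda_0\leq1\). Every pair of lines lies in exactly one of the following: an adjacent pair of cells at scale \(\lambda_0\), or a non-adjacent pair with adjacent parents at some scale \(\lambda_0\leq\lambda\leq1\). Accordingly, the integrand is a sum of trilinear forms \(\mathcal T_{\mathrm{near}}+\sum_\lambda\mathcal T_\lambda\).

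	First, we bound these forms at a fixed time. Let \((\kappa,\kappa')\) be one of the pairs at scale \(\lambda\), let \(z_\kappa\) and \(v_{\kappa'}\) be the corresponding Fourier restrictions, and let \(\omega\) be a unit vector spanning a line in \(\kappa\). Write
	\[
		(z_\kappa)_i\,\partial_iv_{\kappa'}=(\omega\cdot z_\kappa)(\omega\cdot\partial v_{\kappa'})+z_\kappa\cdot\partial^\perp v_{\kappa'},
	\]
	where \(\partial^\perp\) is the part of the gradient orthogonal to \(\omega\). Since \(k\cdot\hat z(k)=0\), we have \(\nm{\omega\cdot z_\kappa}_2\lesssim\lambda\nm{z_\kappa}_2\). Also \(\nm{\partial^\perp v_{\kappa'}}_2\lesssim\lambda N\nm{v_{\kappa'}}_2\). The factor of scale \(M\) has spectrum in a tube \(S\) that is covered by \(O(\lambda^{-1})\) sets of diameter \(\lambda M\). By subadditivity and \eqref{weight},
	\[
		\beta(S)\lesssim\lambda^{-1}b(\lambda M)^2\lesssim\lambda\,b(M)^2.
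	\]
	Place this factor in \(L^\infty\) and the other two in \(L^2\). Summing over the pairs by the Cauchy--Schwarz inequality gives
	\begin{equation}\label{fixedtime}
		|\mathcal T_\lambda(z,v,y)|\lesssim\lambda^{3/2}Nb(M)\nm{z}_2\nm{v}_2\nm{y}_2.
	\end{equation}
	The same bound holds for \(\mathcal T_{\mathrm{near}}\) with \(\lambda=\lambda_0\). Its time integral is therefore \(O(TNM^{-1/2}b(M))\) times the product of the \(V\)-norms, which suffices.

	Next, consider frequencies that contribute to \(\mathcal T_\lambda\). They form a triangle with side lengths \(l_1\leq l_2\leq l_3\) and area \(\gtrsim\lambda MN\). By Heron's formula and \(l_1-l_2+l_3\leq2l_1\lesssim M\),
	\[
		\lambda^2M^2N^2\lesssim N^2M(l_1+l_2-l_3).
	\]
	Hence \(\bigl|\pm|k_z|\pm|k_v|\pm|k_y|\bigr|\gtrsim\lambda^2M\) for all choices of sign. Apply Lemma~\ref{V2}(2) with \(h=c\lambda^2M\) and \(c\) small. The time frequencies of \(z^<\), \(v^<\), \(y^<\) cannot sum to zero, so \(\int\mathcal T_\lambda(z^<,v^<,y^<)\du t=0\). Thus
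	\[
		\int\mathcal T_\lambda(z,v,y)\du t=\int\bigl(\mathcal T_\lambda(z^>,v,y)+\mathcal T_\lambda(z^<,v^>,y)+\mathcal T_\lambda(z^<,v^<,y^>)\bigr)\du t.
	\]
	In each term, use \eqref{fixedtime} with the factor marked \(>\) in \(L^2_tL^2\), a second factor in \(L^2_tL^2\), and the third in \(L^\infty_tL^2\). Up to the product of the \(V\)-norms, the result is
	\[
		\lesssim\lambda^{3/2}Nb(M)\,(\lambda^2M)^{-1/2}T^{1/2}=\lambda^{1/2}T^{1/2}MNw(M)^{1/2}.
	\]
	This is summable over \(\lambda\).
\end{proof}

\subsection{Lifespan and global regularity}

\begin{proof}[Proof of Theorem~\ref{local}]
	Let \(I=[t_0,t_0+T]\subset[0,T_0]\) lie in the interval of existence of the \(H^s\times H^{s-1}\)-solution. Using the signs in \eqref{halfwave}, define
	\[
		x_N\coloneqq\sum_\pm\nm{u_N^\pm}_V,\qquad X_\sigma\coloneqq\Bigl(\sum_NN^{2\sigma}x_N^2\Bigr)^{1/2},\qquad\Lambda_I\coloneqq1+\sum_Nw(N)^{1/2}x_N.
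	\]
	For \(\sigma\leq s-1\), the right-hand side of \eqref{halfwave} is continuous in \(H^\sigma\). By Lemma~\ref{V2}, \(X_\sigma\) is therefore finite and continuous in \(T\). By Lemma~\ref{easy}, \(\sup_IY_\sigma\lesssim1+X_\sigma\).

	Let \(\psi=\PP\psi\) be a half-wave of scale \(L\) with \(\nm{\psi}_V\leq1\). Then
	\[
		\langle\psi,\cN\rangle=2\tau(\psi_j^\ast[a_i,\partial_ia_j])-\tau(\psi_j^\ast[a_i,\partial_ja_i]).
	\]
	Proposition~\ref{null} applies to the first term with \(z=a\) and to the second with \(z=\psi^\ast\). Here \(a_N=|\partial|^{-1}(u_N^++u_N^-)/2\) is a sum of two half-waves of norm \(O(x_N/N)\). Let \(N'\leq N\) be the scales of the two factors \(a\).
	\begin{itemize}
		\item If \(N'\leq L\), then \(N\sim L\), and the contribution is \(O(T^{1/2}w(N')^{1/2}x_{N'}x_N)\).
		\item If \(N'>L\), then \(N\sim N'\), and by \eqref{weight}, the contribution is
		\[
			\lesssim T^{1/2}(L/N)w(L)^{1/2}x_{N'}x_N\lesssim T^{1/2}(L/N)^{1/2}w(N')^{1/2}x_{N'}x_N.
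		\]
	\end{itemize}
	By Lemma~\ref{V2}(3), it follows that
	\[
		x_L\lesssim\sum_\pm\bigl(\nm{u_L^\pm(t_0)}_2+\nm{f_L^\pm}_{L^1_tL^2}\bigr)+T^{1/2}\Lambda_I\sum_{N\gtrsim L}(L/N)^{1/2}x_N.
	\]
	Multiply by \(L^\sigma\) and sum in \(\ell^2\), using Minkowski's inequality and Schur's test. For \(0\leq\sigma\leq s-1\), this gives
	\begin{equation}\label{apriori}
		X_\sigma\lesssim_\sigma Y_\sigma(t_0)+\bigl(T^{1/2}\Lambda_I+T\sup\nolimits_I\Lambda^2\bigr)(1+X_\sigma).
	\end{equation}

	We now use the Diophantine condition in full. By \eqref{weight}, for every non-negative sequence \((y_N)\) and every \(J\geq2\),
	\begin{equation}\label{log}
		\sum_Nw(N)^{1/2}y_N\lesssim(J\log J)^{1/2}\nm{(y_N)}_{\ell^2}+2^{-J/2}\nm{(Ny_N)}_{\ell^2}.
	\end{equation}
	Choose \(J\geq2\) with \(1+Y_1(t_0)\leq2^{J/2}\). Let \(C_1\) be a large constant, and suppose that
	\begin{equation}\label{boot}
		X_0\leq C_1,\qquad X_1\leq C_12^{J/2}.
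	\end{equation}
	Then \eqref{log} and \eqref{Y0} give \(\Lambda_I^2+\sup_I\Lambda^2\lesssim_{C_1}J\log J\). If \(T\leq c/(J\log J)\) with \(c=c(C_1)\) small, then \eqref{apriori} improves both bounds in \eqref{boot} by a factor of \(2\). By continuity in \(T\), \eqref{boot} holds for all such \(T\). In particular, \(1+Y_1\leq2^{(J+C_2)/2}\) on \(I\), where \(C_2\) is a fixed positive integer. We may then repeat the argument from the right endpoint of \(I\) with \(J+C_2\) in place of \(J\). Since
	\[
		\sum_{i\geq0}\frac{1}{(J+iC_2)\log(J+iC_2)}=\infty,
	\]
	finitely many steps cover the part of \([0,T_0]\) on which the solution exists. Hence \(Y_1\) is bounded there.

	We can now use a single \(J\) throughout, so that \(\Lambda_I\) and \(\Lambda\) are uniformly bounded on all sufficiently short intervals. By \eqref{apriori} with \(\sigma=s-1\), the quantity \(1+Y_{s-1}\) grows by at most a fixed factor on intervals of a fixed length. It is therefore bounded, and the solution exists on \([0,T_0]\). As \(T_0\) is independent of \(s\), the solution is smooth in space, and hence in time by the equations. Finally, we return to the temporal gauge by solving \(\partial_tg=-A_0g\), with \(g(0)\) undoing the gauge transformation of Lemma~\ref{coulomb}.
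\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	The last claim is Proposition~\ref{examples}, and uniqueness is Lemma~\ref{unique}. For existence, write \(\cE\) as an orthogonal summand of some \(\cA^m\), and give the complement its Grassmann connection and the zero electric field. By Lemma~\ref{unique}, it suffices to treat \(\cA^m\).

	Suppose that we have a smooth solution on \([0,t_1]\), where \(t_1\geq0\). Its energy is conserved. By Corollary~\ref{summand}, its data at time \(t_1\) are a direct summand of data whose \(H^1\times L^2\)-norm is bounded in terms of \(m\) and the initial energy alone. By Theorem~\ref{local} and Lemma~\ref{unique}, the solution extends by a time independent of \(t_1\). The extension is smooth across \(t_1\), since all time derivatives there are determined by \eqref{YM}. Iterating and reversing time completes the proof.
\end{proof}

\section{Real multiplication and the critical dimension}\label{sec5}

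In this section, we drop the assumption \eqref{D}. We show that blow-up occurs on every noncommutative torus with a commutative four-dimensional quotient, and we relate the resulting threshold to the \(q\)-monopole.

\subsection{Blow-up}

We need the following result, which concerns \(\mathfrak{so}(4)\)-valued fields on \(\bR^{1+4}\) of the form
\begin{equation}\label{ansatz}
	A_0=0,\qquad A_j^{ab}(t,x)=(\delta_j^ax^b-\delta_j^bx^a)\,v(t,|x|).
\end{equation}

\begin{theorem}[Rapha\"el--Rodnianski~{\cite[Thm.\ 1.1 and Comment 3]{RR}}]\label{RRthm}
	There are smooth initial data of the form \eqref{ansatz} whose solution blows up in finite time by concentrating an instanton at \(x=0\).
\end{theorem}

\begin{proposition}\label{blowup}
	Suppose that \(\Theta\) takes rational values on a subgroup of \(\Gamma\) of rank \(4\). Then there are initial data on \(\cA^4\) for which \eqref{YM} has no smooth solution on \([0,\infty)\).
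\end{proposition}

\begin{proof}
	After passing to a subgroup of finite index, we obtain \(\Gamma_0\leq\Gamma\) of rank \(4\) on which \(\Theta\) is even and integral. Choose orthonormal coordinates in which \(\Gamma_0\) spans the first four axes. The elements of \(\cA\) with spectrum in \(\Gamma_0\) form the algebra of smooth functions on a flat \(4\)-torus, and \(\partial_j\) vanishes on this algebra for \(j>4\). Hence, every \(\mathfrak{so}(4)\)-valued Yang--Mills field on that torus gives a solution of \eqref{YM} on \(\cA^4\), with \(A_j=0\) for \(j>4\).

	Rescale the solution of Theorem~\ref{RRthm} so that its blow-up time is much smaller than the injectivity radius of the torus. Multiply \(v(0)\) and \(\partial_tv(0)\) by a radial cutoff that equals \(1\) near the base of the backward light cone of the singular point. The Gauss law holds identically for data of the form \eqref{ansatz}, so we obtain initial data on the torus. By finite speed of propagation in the commutative theory, their solution blows up in finite time. Lemma~\ref{unique} completes the proof.
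\end{proof}

\begin{proof}[Proof of Theorem~\ref{RM}]
	If \(\ell+r\leq3\), apply Proposition~\ref{examples} and Theorem~\ref{main}. If \(\ell+r\geq4\), choose one generator from each of four different factors. These commute, so Proposition~\ref{blowup} applies.
\end{proof}

\subsection{The \texorpdfstring{\(q\)}{q}-monopole as a scaling symmetry}

We close with a remark that is not needed for the proofs but explains the threshold.

\begin{remark}
	Let \(\theta\) be a real quadratic irrationality with norm-positive fundamental unit \(\epsilon>1\). The \(q\)-monopole of~\cite[\S 5]{Ca21} is generated by a self-Morita equivalence bimodule \(P_1\) over \(\cA_\theta\) of rank \(\epsilon\). By Connes~\cite{Co} and Polishchuk--Schwarz~\cite{PS}, it carries a connection \(\nabla^0\) of constant scalar curvature that satisfies
	\[
		\forall f\in\cA_\theta,\ \forall p\in P_1,\qquad\nabla_j^0(fp)=\epsilon^{-1}(\partial_jf)p+f\nabla_j^0p.
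	\]
	Let \(\cA\) be the product of \(\ell\) copies of \(\cA_\theta\), and let \(P\) be the exterior product of \(\ell\) copies of \(P_1\). If \(\nabla(t)\) solves \eqref{YM} on \(\cE\), then
	\[
		\epsilon^{-1}\nabla_j(t/\epsilon)\otimes1+1\otimes\nabla_j^0
	\]
	solves \eqref{YM} on \(\cE\otimes_\cA P\). Apart from a constant scalar background, the electric and magnetic fields are multiplied by \(\epsilon^{-2}\), while the trace on \(\End(\cE)\) is multiplied by \(\epsilon^\ell\). Their contribution to the energy is therefore multiplied by \(\epsilon^{\ell-4}\). This is how dilation by \(\epsilon\) acts on Yang--Mills fields in \(\ell\) commutative dimensions, although \(\cA\) has dimension \(2\ell\). Theorem~\ref{RM} shows that global regularity holds precisely when the energy is subcritical for this discrete symmetry.
\end{remark}

\appendix
\section{Functions of bounded quadratic variation}\label{appendix}

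This appendix collects the facts about half-waves used in Section~\ref{sec4}. They belong to the theory of \(V^2\)-spaces of Koch--Tataru~\cite{KT} and Hadac--Herr--Koch~\cite{HHK}; we include the short proofs.

Let \(I=[t_0,t_0+T]\), and fix a sign. Given \(v\colon I\to L^2\), let \(\tilde v(t)\coloneqq\eu^{\pm\iu t|\partial|}v(t)\) on \(I\) and \(\tilde v\coloneqq0\) elsewhere. Define
\[
	\nm{v}_V^2\coloneqq\sup\sum_i\nm{\tilde v(t_{i+1}')-\tilde v(t_i')}_2^2,
\]
where the supremum is over all finite increasing sequences \((t_i')\) in \(\bR\).

\begin{lemma}\label{V2}
	Let \(v\) be a half-wave on \(I\).
	\begin{enumerate}
		\item We have \(\nm{v}_{L^\infty_tL^2}\leq\nm{v}_V\) and \(\nm{v}_{L^2_tL^2}\leq T^{1/2}\nm{v}_V\).
		\item For each \(h>0\), there is a decomposition \(v=v^<+v^>\) on \(\bR\) that commutes with spatial Fourier multipliers and has the following properties. The \(k\)-th Fourier coefficient of \(v^<\) has time frequencies within \(h\) of \(\mp|k|\). The function \(v^<\) satisfies the bounds in (1) up to a constant, and \(\nm{v^>}_{L^2_tL^2}\lesssim h^{-1/2}\nm{v}_V\).
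		\item Suppose that \((\partial_t\pm\iu|\partial|)v=f+g\) on \(I\), where \(f\) and \(g\) are continuous. Suppose that \(g\) takes values in a closed subspace invariant under \(\eu^{\iu t|\partial|}\). Then
		\[
			\nm{v}_V\lesssim\nm{v(t_0)}_2+\nm{f}_{L^1_tL^2}+\sup_\psi\Bigl|\int_I\langle\psi,g\rangle\du t\Bigr|,
		\]
		where \(\psi\) ranges over half-waves of the same sign with values in that subspace and \(\nm{\psi}_V\leq1\). Moreover, extending \(I\) by an interval \(I'\) changes \(\nm{v}_V\) by \(O(\int_{I'}\nm{f+g}_2\du t)\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	The first claim is immediate. For the second, choose a Schwartz function \(\rho\) with \(\int\rho=1\) whose Fourier transform is supported in \([-1,1]\), and set
	\[
		v^<(t)\coloneqq\eu^{\mp\iu t|\partial|}\int h\rho(hs)\,\tilde v(t-s)\du s.
	\]
	Only the bound on \(v^>\) needs proof. It follows by Minkowski's inequality from the estimate, valid for \(s>0\),
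	\[
		\nm{\tilde v(\cdot+s)-\tilde v}_{L^2_tL^2}^2=\int_0^s\sum_{i\in\bZ}\nm{\tilde v(t+(i+1)s)-\tilde v(t+is)}_2^2\du t\leq s\nm{v}_V^2.
	\]

	For the third claim, the \(2\)-variation is at most the total variation. This handles \(v(t_0)\), \(f\), and the last assertion. Let \(G(t)\coloneqq\int_{t_0}^t\eu^{\pm\iu s|\partial|}g(s)\du s\), and let \((t_i')\) be a partition of \(I\). By duality, there are \(\psi_i\) in the given subspace with \(\sum_i\nm{\psi_i}_2^2\leq1\) and
	\[
		\Bigl(\sum_i\nm{G(t_{i+1}')-G(t_i')}_2^2\Bigr)^{1/2}=\sum_i\langle\psi_i,G(t_{i+1}')-G(t_i')\rangle=\int_I\langle\psi,g\rangle\du t.
	\]
	Here \(\tilde\psi\) is the step function equal to \(\psi_i\) on \([t_i',t_{i+1}')\), so that \(\nm{\psi}_V\leq2\). The trivial partition also controls the jump of \(G\) to zero at the right endpoint of \(I\).
\end{proof}

\end{document}
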